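\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Hilbert's Tenth Problem over $\mathbb C(t)$ with integral constants]
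{Hilbert's Tenth Problem over $\mathbb C(t)$ with $p$-adically integral constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hilbert's tenth problem, function fields, algebraically closed valued fields, isogenies, Tate curves.
\newline \indent 2020 {\it Mathematics Subject Classification}. Primary 11U05, 03D35; Secondary 11G07, 12L05, 14K02.}

\begin{abstract}
Hilbert's Tenth Problem now has a negative answer over $\Q$ and over all number fields, but it is open over $\C(t)$. We show that it becomes undecidable when some of the unknowns are required to be $p$-adically integral constants. More generally, let $k$ be an algebraically closed field of characteristic zero, let $\OO\ne k$ be any valuation ring of $k$, and let $K$ be the function field of any curve over $k$. We prove that no algorithm decides the solvability of a polynomial equation with $80$ unknowns in $\OO$ and $162$ unknowns in $K$, and that $\Z$ is first-order definable in $(K,\OO)$. The valued field $(k,\OO)$ is itself decidable, and no condition on the zeros or poles of a function is added. The proof reads rational numbers from two nearby pairs of isogenous Tate curves.
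\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

By the work of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat}, the solvability of polynomial equations in integers is undecidable. In 2026 OpenAI \cite{OAI} proved the same for rational solutions. It was then shown that $\Z$ is diophantine over $\Q$ \cite{ZQ,BB1}. Sun \cite{Sun26} gave such a definition with $26$ unknowns, and Prunescu and Negulescu \cite{PN} gave one with ten. Bhargava and Burungale \cite{BB2} proved that $\Z$ is diophantine over every number field, as conjectured in \cite{Sun26}.

For function fields of characteristic zero, Denef \cite{Denef} obtained undecidability over $k(t)$ for formally real $k$ in 1978. Kim and Roush treated $\C(t_1,t_2)$ \cite{KR1}, and also $k(t)$ for subfields $k$ of $p$-adic fields with $p$ odd \cite{KR2}. Finite extensions of these fields were handled by Eisentr\"ager \cite{E1,E2} and Moret-Bailly \cite{MB}. The problem over $\C(t)$ is open, and so is the decidability of the whole first-order theory of $\C(t)$; see \cite{DF}.

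Two approaches to $\C(t)$ are relevant here. The first tries to define the condition that a function vanishes at $t=0$. Once this condition is available, Denef's argument gives undecidability (cf.\ \cite{PZ}). The work of Koll\'ar \cite{Kollar} casts doubt on the existence of a diophantine definition of it. The second approach uses the relations that $\C(t)$ induces on its constants, such as complex multiplication and isogeny. Scanlon \cite{Scanlon} showed that $\C$ with a predicate for the singular moduli is still decidable. Recently $\C(t)$ was proved to be unstable by Dembner and Franklin \cite{DF} and by Conant, Freitag, Terry and Ye \cite{CFTY}.

In this paper we show that the second approach gives existential undecidability as soon as the constants carry a valuation. We fix the following data:
\begin{itemize}
\item an algebraically closed field $k$ of characteristic zero;
\item a nontrivial valuation $v$ of $k$, of any rank, with valuation ring $\OO$, maximal ideal $\mm$ and residue characteristic $p\ge0$;
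\item a function field $K$ of one variable over $k$, and an element $t\in K\setminus k$ with $[K:k(t)]$ odd;
\item the element $\pi=p$ if $p>0$, and any $\pi\in\mm\setminus\{0\}$ if $p=0$.
\end{itemize}
Such a $t$ exists, since the Riemann--Roch theorem provides a function with a single pole of odd order. Our main result is the following.

\begin{theorem}\label{thm:main}
There is no algorithm which decides, for an arbitrary polynomial
\[
 P\in\Z[t,\pi][U_1,\ldots,U_{80},X_1,\ldots,X_{162}],
\]
whether $P(u,x)=0$ for some $u\in\OO^{80}$ and $x\in K^{162}$.
\end{theorem}

For example, one may take $K=\C(t)$ or $K=\overline{\Q}(t)$ and let $v$ extend a $p$-adic valuation of $\Q$. The coefficients then lie in $\Z[t]$.

Call a set $S\subseteq\OO^m$ \emph{$\OO$-diophantine} if there is a polynomial $P$ over $\Z[t,\pi]$ such that, for all $c\in\OO^m$,
\begin{equation}\label{eq:def}
 c\in S\iff\exists u\in\OO^{i}\ \exists x\in K^{j}\ [P(c,u,x)=0].
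\end{equation}
We then say that the definition has \emph{cost} $(i,j)$. We write $\N=\{0,1,2,\ldots\}$, and for $p>0$ we normalize $v(p)=1$. The construction represents every recursively enumerable set.

\begin{theorem}\label{thm:re}
\textup{(i)} Let $p>0$. For every recursively enumerable $A\subseteq\N^m$, the set $\{c\in\OO^m:(v(c_1),\ldots,v(c_m))\in A\}$ is $\OO$-diophantine.

\textup{(ii)} Let $p=0$. For every recursively enumerable $A\subseteq\Q^m$, the set $A+(\pi\OO)^m$ is $\OO$-diophantine.
\end{theorem}

\begin{theorem}\label{thm:fo}
$\Z$ is first-order definable in the structure $(K,+,\cdot,\OO,t,\pi)$.
\end{theorem}

These theorems fall short of settling Hilbert's Tenth Problem over $\C(t)$ in the language of rings, because we cannot remove the predicate $\OO$. Unlike the predicate of the first approach, however, $\OO$ concerns constants only, and $(k,\OO)$ has a decidable theory \cite{ARob}.

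Here is the idea. If two Tate curves with parameters $q_1,q_2$ are isogenous, then $q_2$ is a rational power $q_1^r$, and $r$ is the ratio of the two valuations. Move both curves slightly and require that they remain isogenous. The valuations do not change, so the new pair has the \emph{same} exponent $r$. Hence the ratio of the two relative displacements is an element of $k$ close to $r$. In this way a rational number is visible both in the value group and in the field, where it can be substituted into a polynomial.

Two ingredients are borrowed. We express isogeny by points on a quadratic twist; this comes from the curve of Manin and Denef \cite{Denef}, and the definability of isogeny in $\C(t)$ is known (cf.\ \cite{Scanlon,DF}). The recovery of an exponent from a first-order expansion, followed by a size bound which turns a congruence into an equality, is a standard device in the subject. It is applied to elliptic indices in \cite{OAI,Sun26}. We apply it to the moduli of the curves rather than to points on a fixed curve.

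The costs in the two cases are
\begin{equation}\label{eq:count}
\begin{aligned}
 p=0:&\qquad (2\cdot27+1,\ 6\cdot27)=(55,162),\\
 p>0:&\qquad (8\cdot9+8,\ 12\cdot10)=(80,120).
\end{aligned}
\end{equation}
The case $p=0$ uses the recent results over $\Q$. The case $p>0$ uses only the classical results over $\Z$.

The argument has no archimedean analogue, since isogenous pairs are dense in $\C^2$. This leaves the following question.

\begin{question}
Does Theorem~\ref{thm:main} hold for $K=\C(t)$, possibly with more unknowns, when $\OO$ is replaced by the closed unit disc of $\C$ and the coefficients lie in $\Z[t]$?
\end{question}

\section{Notation and arithmetic inputs}\label{sec:inputs}

Since $[K:k(t)]$ is odd, $t$ is not a square in $K$. Thus for $f,g\in K$ we have
\begin{equation}\label{eq:and}
 f=g=0\iff f^2-tg^2=0.
\end{equation}
A disjunction of equations is expressed by their product. Hence $\OO$-diophantine sets are closed under finite unions, finite intersections and projections, and a finite system of equations can be replaced effectively by one equation in the same unknowns.

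For $a\in\mm$ put
\[
 g_a(X)=X(X-1)(X-16a).
\]
If $a\ne0$, then the roots $0,1,16a$ are distinct, and $E_a:y^2=g_a(x)$ is an elliptic curve with
\begin{equation}\label{eq:j}
 j(E_a)=\frac{(1-16a+256a^2)^3}{a^2(1-16a)^2}.
\end{equation}
For $a,b\in\mm$ we write
\[
 a\sim b\iff ab\ne0\ \text{ and $E_a$ is isogenous to $E_b$}.
\]

\subsection{Undecidability over $\N$ and $\Q$}

\begin{lemma}\label{lem:N}
Every recursively enumerable subset of $\N^m$ is a projection of the zero set in some $\N^n$ of an integer polynomial \cite{DPR,Mat}. No algorithm decides whether a polynomial in $\Z[X_1,\ldots,X_9]$ has a zero in $\N^9$ \textup{(}Matiyasevich; see \cite{Jones}\textup{)}.
\end{lemma}

\begin{lemma}\label{lem:Q}
The set $\Z$ is diophantine over $\Q$ \textup{(}see \cite[Theorem 1.1]{Sun26}\textup{)}. No algorithm decides whether a polynomial in $\Z[X_1,\ldots,X_{27}]$ has a zero in $\Q^{27}$ \cite{Sun27}.
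\end{lemma}

Write rational numbers as quotients of integers. Then the first assertions of these two lemmas, with the four-square theorem, show that every recursively enumerable subset of $\Q^m$ is diophantine over $\Q$.

\subsection{Tate curves}\label{subsec:tate}

In this subsection only, assume that $v$ has rank one and that $k$ is complete. For $q\in\mm\setminus\{0\}$ let $T_q=k^\times/q^\Z$ be the Tate curve. Its $j$-invariant is $J(q)$, where $J=q^{-1}+744+\cdots\in\Z((q))$ is the usual expansion of the modular invariant.

\begin{lemma}[Tate \cite{Tate}]\label{lem:tate}
Let $q_1,q_2\in\mm\setminus\{0\}$. The isogenies $T_{q_1}\to T_{q_2}$ are the maps induced by $z\mapsto z^{\pm m}$, where $m,n$ are positive integers with $q_1^m=q_2^n$. Such an isogeny has degree $mn$.
\end{lemma}

Put
\[
 L(q)=q\prod_{n\ge1}\left(\frac{1+q^{2n}}{1+q^{2n-1}}\right)^8\in q+q^2\Z[[q]],
\]
and let $Q\in a+a^2\Z[[a]]$ be the inverse series. The classical modular function $\lambda(\tau)$ equals $16L(q)$, where $q^2$ is the parameter in the expansion of $j(\tau)$. Therefore the right side of \eqref{eq:j}, evaluated at $a=L(q)$, equals $J(q^2)$ in $\Z((q))$. The series $L$ and $Q$ define mutually inverse bijections of $\mm$ which preserve $v$, and so
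\begin{equation}\label{eq:unif}
 E_a\cong T_{Q(a)^2}\qquad(a\in\mm\setminus\{0\}).
\end{equation}

Let $H$ be either $L$ or $Q$, and write $H(a)=aV(a)$ with $V\in1+a\Z[[a]]$. For $a\in\mm\setminus\{0\}$ and $\delta\in\mm$, the value $V(a)$ is a unit and $V(a+a\delta)-V(a)\in a\delta\OO$. Hence
\begin{equation}\label{eq:ratio}
 \frac{H(a(1+\delta))}{H(a)}\in1+\delta(1+a\OO).
\end{equation}

The logarithm series is a homomorphism from $1+\mm$ to $k$. For every integer $n\ge2$ we have $v(n)\le(n-1)v(\pi)$, whether $p>0$ or $p=0$. So if $e\in\mm$ and $z\in\pi e\OO$, then $z^{n-1}/n\in e\OO$, and
\begin{equation}\label{eq:log}
 \log(1+z)\in z(1+e\OO).
\end{equation}
Moreover, $\exp$ and $\log$ are mutually inverse isomorphisms between $\pi\mm$ and $1+\pi\mm$, with $v(\exp z-1)=v(z)$. For $p>0$ this holds because every $z\in\pi\mm$ has $v(z)>1\ge1/(p-1)$.

\subsection{Transfer to arbitrary valuations}

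\begin{lemma}[A. Robinson \cite{ARob}]\label{lem:transfer}
Two algebraically closed, nontrivially valued fields with the same characteristic and the same residue characteristic satisfy the same first-order sentences in the language of valued fields.
\end{lemma}

For each residue characteristic there is such a field of characteristic zero which is complete of rank one. One may take $\C_p$ for $p>0$, and the completed algebraic closure of $\C((s))$ for $p=0$.

For a fixed integer $N\ge1$, an isogeny $E_a\to E_b$ of degree $N$ exists if and only if
\[
 \prod_{d^2\mid N}\Phi_{N/d^2}\bigl(j(E_a),j(E_b)\bigr)=0,
\]
where $\Phi_n\in\Z[X,Y]$ is the $n$th modular polynomial. Thus Lemma~\ref{lem:transfer} applies to statements about isogenies of prescribed degrees.

\section{The isogeny test}\label{sec:isog}

The curve with function field $K$, and its double covers, may have maps to $E_b$ which are unrelated to $E_a$. The square-class condition \eqref{eq:test2} below prevents these maps from giving false solutions. Apart from \eqref{eq:and}, this is the only use of the parity of $[K:k(t)]$.

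\begin{proposition}\label{prop:isog}
Let $a,b\in\mm$, and put $D=g_a(t)$. Then $a\sim b$ if and only if there are $\xi,\eta,\zeta\in K$ with
\begin{gather}
 D\eta^2=g_b(\xi),\label{eq:test1}\\
 \prod_{\alpha\in\{0,1,16a\}}\ \prod_{\beta\in\{0,1,16b\}}\ \prod_{\epsilon\in\{0,1\}}
 \bigl(ab\,D^\epsilon(t-\alpha)(\xi-\beta)\zeta^2-1\bigr)=0.\label{eq:test2}
\end{gather}
Thus each occurrence of the relation $\sim$ has cost $(0,3)$.
\end{proposition}

\begin{proof}
Both conditions fail when $ab=0$, so assume $ab\ne0$. Then $ab$ is a square in $k$.

Let $\mathcal E$ be the elliptic curve over $k(t)$ given by \eqref{eq:test1}. Send a point $(\xi,\eta)\in\mathcal E(k(t))$ to the morphism
\[
 E_a\longrightarrow E_b,\qquad (x,y)\longmapsto(\xi(x),\,y\,\eta(x)).
\]
This identifies $\mathcal E(k(t))$ with the group of morphisms $\varphi:E_a\to E_b$ satisfying $\varphi(-R)=-\varphi(R)$. Every morphism is a homomorphism plus a constant, so
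\begin{equation}\label{eq:MW}
 \mathcal E(k(t))\cong\Hom(E_a,E_b)\oplus E_b[2].
\end{equation}

The substitution $X=D\xi$, $Y=D^2\eta$ puts $\mathcal E$ in the form $Y^2=\prod_\beta(X-D\beta)$, where $\beta$ runs over the roots of $g_b$. For every field $F\supseteq k(t)$, two-descent \cite[Proposition X.1.4]{Sil} gives homomorphisms
\[
 \kappa_\beta:\mathcal E(F)\longrightarrow F^\times/F^{\times2},
 \qquad \kappa_\beta(\xi,\eta)=[D(\xi-\beta)]\quad(\xi\ne\beta).
\]
Any two of them together are injective on $\mathcal E(F)/2\mathcal E(F)$. All nonzero constants are squares, so $\kappa_\beta$ takes only the values $[1]$ and $[D]$ on $\mathcal E[2]$. The maps $\kappa_\beta$ are components of the connecting homomorphism for multiplication by two, which commutes with corestriction. Therefore
\begin{equation}\label{eq:cores}
 \kappa_\beta(\Tr_{K/k(t)}R)=\Nm_{K/k(t)}\kappa_\beta(R)\qquad(R\in\mathcal E(K)).
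\end{equation}

Suppose that \eqref{eq:test1} and \eqref{eq:test2} hold, and put $R=(\xi,\eta)$. For some $\alpha,\beta,\epsilon$ we have $\xi\ne\beta$ and $\kappa_\beta(R)=[D^{1+\epsilon}(t-\alpha)]$. Since $[K:k(t)]$ is odd, \eqref{eq:cores} gives
\[
 \kappa_\beta(\Tr_{K/k(t)}R)=[D^{1+\epsilon}(t-\alpha)]\quad\text{in }k(t)^\times/k(t)^{\times2}.
\]
This class is represented by a squarefree polynomial of degree one or two, so it is neither $[1]$ nor $[D]$. Hence the trace of $R$ does not lie in $\mathcal E[2]$. By \eqref{eq:MW}, $\Hom(E_a,E_b)\ne0$.

Conversely, suppose that $a\sim b$. Then $\Hom(E_a,E_b)$ is a nonzero free abelian group of finite rank, so $\mathcal E(k(t))/2\mathcal E(k(t))$ has at least eight elements. By the injectivity above, there are $R\in\mathcal E(k(t))$ and a root $\beta$ with $\kappa_\beta(R)\notin\{[1],[D]\}$. Then $R\notin\mathcal E[2]$, so $R=(\xi,\eta)$ with $g_b(\xi)\ne0$.

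Let $c\in k$ be a point where $D$ does not vanish. By \eqref{eq:test1}, $\ord_c g_b(\xi)$ is even. If $\xi-\beta$ has a pole at $c$, this order equals $3\ord_c(\xi-\beta)$. If $\xi-\beta$ has a zero at $c$, it equals $\ord_c(\xi-\beta)$. So $\ord_c(\xi-\beta)$ is always even. It follows that $\kappa_\beta(R)$ is the class of a product of some of the three linear factors of $D$, and this product has one or two factors. Consequently $D^\epsilon(t-\alpha)(\xi-\beta)$ is a nonzero square in $k(t)$ for some $\alpha$ and $\epsilon$, and \eqref{eq:test2} has a solution $\zeta$.
\end{proof}

\section{The two-pair comparison}\label{sec:compare}

\subsection{Soundness}

\begin{proposition}\label{prop:sound}
Let $e\in\mm\setminus\{0\}$, let $a,b\in e\OO$, and let $\delta,\gamma\in\pi e\OO$. Suppose that
\begin{equation}\label{eq:twopairs}
 a\sim b\qquad\text{and}\qquad a(1+\delta)\sim b(1+\gamma).
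\end{equation}
Then there is a positive rational number $r$ such that
\begin{equation}\label{eq:reading}
 v(b)=r\,v(a)\qquad\text{and}\qquad \gamma\in r\delta(1+e\OO).
\end{equation}
\end{proposition}

Since $v(a)>0$, the first condition in \eqref{eq:reading} determines $r$.

\begin{proof}
Fix positive integers $N,N'$. We prove that if the two pairs in \eqref{eq:twopairs} are linked by isogenies of degrees $N$ and $N'$, then \eqref{eq:reading} holds with $r=m/n$ for some factorization $N=mn$. This is a first-order sentence about the valued field; for $p=0$ we quantify universally over $\pi\in\mm\setminus\{0\}$ as well. By Lemma~\ref{lem:transfer} we may assume that $k$ is complete of rank one.

Put $a'=a(1+\delta)$ and $b'=b(1+\gamma)$. By \eqref{eq:unif} and Lemma~\ref{lem:tate}, there are factorizations $N=mn$ and $N'=m'n'$ into positive integers with
\begin{equation}\label{eq:qrel}
 Q(a)^{2m}=Q(b)^{2n},\qquad Q(a')^{2m'}=Q(b')^{2n'}.
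\end{equation}
We have $v(a')=v(a)$ and $v(b')=v(b)$. Taking valuations in \eqref{eq:qrel} gives $mv(a)=nv(b)$ and $m'v(a)=n'v(b)$. Hence $mn'=m'n$. Put $r=m/n$ and
\[
 u=\frac{Q(a')}{Q(a)},\qquad w=\frac{Q(b')}{Q(b)}.
\]
By \eqref{eq:qrel},
\[
 w^{2nn'}=\frac{Q(a')^{2m'n}}{Q(a)^{2mn'}}=u^{2mn'}.
\]
By \eqref{eq:ratio}, $u\in1+\delta(1+e\OO)$ and $w\in1+\gamma(1+e\OO)$. We may therefore take logarithms, and we get $\log w=r\log u$. By \eqref{eq:log},
\[
 \log u\in\delta(1+e\OO),\qquad \log w\in\gamma(1+e\OO).
\]
As $1+e\OO$ is a multiplicative group, \eqref{eq:reading} follows.
\end{proof}

\subsection{Completeness}

\begin{proposition}\label{prop:complete}
Let $r$ be a positive rational number, let $a\in\mm\setminus\{0\}$, and suppose that both $\delta$ and $r\delta$ lie in $\pi\mm$. Then there are $b,\gamma\in\mm$ satisfying \eqref{eq:twopairs} with
\[
 v(b)=r\,v(a)\qquad\text{and}\qquad v(\gamma)=v(r\delta).
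\]
\end{proposition}

\begin{proof}
Write $r=m/n$ with positive integers $m,n$. We prove the assertion with both isogenies of degree $mn$. For fixed $m,n$ this is again a first-order sentence, so we may assume that $k$ is complete of rank one.

Put $a'=a(1+\delta)$ and $u=Q(a')/Q(a)$. By \eqref{eq:ratio}, $v(u-1)=v(\delta)$. Thus $u\in1+\pi\mm$, and $r\log u$ is an element of $\pi\mm$ of valuation $v(r\delta)$. Set $w=\exp(r\log u)$. Then $w^n=u^m$ and $v(w-1)=v(r\delta)$.

Choose $q\in k$ with $q^n=Q(a)^m$. Then $v(q)=rv(a)>0$ and $(qw)^n=Q(a')^m$. Put
\[
 b=L(q),\qquad \gamma=\frac{L(qw)}{L(q)}-1.
\]
We have $v(b)=v(q)$, and $v(\gamma)=v(w-1)$ by \eqref{eq:ratio}. Finally $Q(b)=q$ and $Q(b(1+\gamma))=qw$, so \eqref{eq:unif} and Lemma~\ref{lem:tate} give the two isogenies.
\end{proof}

\section{Residue characteristic zero}\label{sec:zero}

In this section $p=0$. Every nonzero rational number is then a unit of $\OO$, so
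\begin{equation}\label{eq:Qdiscrete}
 \Q\cap\pi\OO=\{0\}.
\end{equation}
Define
\[
 W=\bigl\{\rho\in\OO:\ \exists b\in\pi\OO\ \
 [\,\pi\sim b\ \text{ and }\ \pi(1+\pi^2)\sim b(1+\pi^2\rho)\,]\bigr\}.
\]
By Proposition~\ref{prop:isog}, $W$ is $\OO$-diophantine with cost $(1,6)$.

\begin{lemma}\label{lem:W}
Every $\rho\in W$ is congruent modulo $\pi\OO$ to a rational number $r\ge1$. Every rational number $r\ge1$ is congruent modulo $\pi\OO$ to some $\rho\in W$.
\end{lemma}

\begin{proof}
Let $\rho\in W$, with witness $b$. Apply Proposition~\ref{prop:sound} with $e=a=\pi$, $\delta=\pi^2$ and $\gamma=\pi^2\rho$. It gives $\rho\in r(1+\pi\OO)=r+\pi\OO$, where $v(b)=rv(\pi)$. Since $b\in\pi\OO$, we have $r\ge1$.

Conversely, let $r\ge1$ be rational. Apply Proposition~\ref{prop:complete} with $a=\pi$ and $\delta=\pi^2$. It gives $b\in\pi\OO$ with $v(b)=rv(\pi)$, and $\gamma$ with $v(\gamma)=v(\pi^2)$. Then $\rho=\gamma/\pi^2$ belongs to $W$, and $\rho\in r+\pi\OO$ by the first paragraph.
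\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $p=0$]
Given $F\in\Z[X_1,\ldots,X_{27}]$, put
\[
 F^*(Y_1,\ldots,Y_{27})=\prod_{\sigma\in\{\pm1\}^{27}}
 F\bigl(\sigma_1(Y_1-1),\ldots,\sigma_{27}(Y_{27}-1)\bigr).
\]
Then $F$ has a rational zero if and only if $F^*$ has a rational zero with all coordinates at least one. By Lemma~\ref{lem:W} and \eqref{eq:Qdiscrete}, this holds if and only if
\[
 \exists\rho_1,\ldots,\rho_{27}\in W\ \ \exists z\in\OO\ \
 [F^*(\rho_1,\ldots,\rho_{27})=\pi z].
\]
This system has $2\cdot27+1=55$ unknowns in $\OO$ and $6\cdot27=162$ unknowns in $K$. By \eqref{eq:and} it is equivalent to one equation which is computable from $F$. Now apply Lemma~\ref{lem:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:re}\textup{(ii)}]
By Lemma~\ref{lem:W}, an element $c\in\OO$ lies in $\Q+\pi\OO$ if and only if $c=\pm(\rho-1)+\pi z$ for some $\rho\in W$ and $z\in\OO$. So $\Q+\pi\OO$ is $\OO$-diophantine.

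Choose an integer polynomial $F(X,Y)$ such that $A$ is the projection of its zero set in $\Q^m\times\Q^l$. By \eqref{eq:Qdiscrete}, $c\in A+(\pi\OO)^m$ if and only if $c\in(\Q+\pi\OO)^m$ and $F(c,y)\in\pi\OO$ for some $y\in(\Q+\pi\OO)^l$.
\end{proof}

\section{Positive residue characteristic}\label{sec:p}

In this section $\pi=p>0$ and $v(p)=1$. A congruence between rational numbers no longer implies their equality, so we must also bound their numerators and denominators. We use the comparison twice: first to force valuations to be integers, and then to read these integers in the field.

\subsection{Integer valuations}

\begin{lemma}\label{lem:int}
Let $c\in\OO$. Then $v(c)\in\N$ if and only if there are $b\in p\OO$ and $u\in\OO^\times$ with
\begin{equation}\label{eq:int}
 p\sim b\qquad\text{and}\qquad p(1+p^2)\sim b(1+p^2uc).
\end{equation}
Thus the condition $v(c)\in\N$ is $\OO$-diophantine with cost $(3,6)$.
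\end{lemma}

\begin{proof}
Assume \eqref{eq:int}. Proposition~\ref{prop:sound}, with $e=a=p$ and $\delta=p^2$, gives $uc\in r(1+p\OO)$ for a positive rational $r$. Hence $v(c)=v(r)\in\Z$, and $v(c)\ge0$ because $c\in\OO$.

Conversely, let $v(c)=h\in\N$. Apply Proposition~\ref{prop:complete} with $a=p$, $\delta=p^2$ and $r=p^h$. It gives $b$ with $v(b)=p^h\ge1$ and $\gamma$ with $v(\gamma)=h+2$. Then $u=\gamma/(p^2c)$ is a unit, and \eqref{eq:int} holds.

The three unknowns in $\OO$ are $b/p$, $u$ and $u^{-1}$.
\end{proof}

\subsection{Reading a valuation in the field}

For $a\in\mm$ and $c\in\OO$, let $S(a,c)$ be the set of all $s\in\OO$ for which there is $u\in\OO^\times$ with
\[
 a\sim acu\qquad\text{and}\qquad a(1+pa^2)\sim acu(1+pas).
\]
The condition $s\in S(a,c)$ has cost $(2,6)$.

\begin{lemma}\label{lem:read}
Suppose that $v(a)=M$ is a positive integer and that $v(c)=h\in\N$. Then $S(a,c)$ is nonempty, and every $s\in S(a,c)$ satisfies
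\begin{equation}\label{eq:read}
 \frac{M(s-a)}a\in h+a\OO.
\end{equation}
\end{lemma}

\begin{proof}
Put $r=(M+h)/M$ and $\delta=pa^2$. Let $s\in S(a,c)$, with witness $u$. Apply Proposition~\ref{prop:sound} with $e=a$, $b=acu$ and $\gamma=pas$. Since $v(b)=rv(a)$, it gives $s\in ra(1+a\OO)$. Therefore $Ms/a\in M+h+a\OO$, which is \eqref{eq:read}.

For nonemptiness, note that $v(r)\ge-v(M)\ge-M$. So both $\delta$ and $r\delta$ lie in $pa\OO\subseteq p\mm$. Proposition~\ref{prop:complete} gives $b$ with $v(b)=M+h$, and $\gamma\in pa\OO$. Take $u=b/(ac)$ and $s=\gamma/(pa)$.
\end{proof}

The integer $M$ in \eqref{eq:read} is never an unknown. It cancels when we compare with the reading for $c=p$.

\subsection{From a congruence to an equation}

\begin{proposition}\label{prop:poly}
Let $F\in\Z[X_1,\ldots,X_n]$. The set
\[
 Z_F=\{c\in\OO^n:\ v(c_1),\ldots,v(c_n)\in\N\ \text{ and }\ F(v(c_1),\ldots,v(c_n))=0\}
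\]
has an $\OO$-diophantine definition of cost $(7n+8,\,12n+12)$, which is computable from $F$.
\end{proposition}

\begin{proof}
Choose an integer $d\ge\max\{1,\deg F\}$. Let $G(Y_0,\ldots,Y_n)$ be the form of degree $d$ with $G(1,X_1,\ldots,X_n)=F$. Let $C$ be the sum of the absolute values of the coefficients of $F$, and compute an integer $M_0\ge1$ such that
\begin{equation}\label{eq:M0}
 2^M>CM^d\qquad\text{for all }M\ge M_0.
\end{equation}
Put $c_0=p$. We claim that $c\in Z_F$ if and only if there are $a,z,s_0,\ldots,s_n\in\OO$ with
\begin{gather}
 a\in p^{M_0}\OO,\qquad a\in c_i\OO\quad(1\le i\le n),\label{eq:c1}\\
 v(a),v(c_1),\ldots,v(c_n)\in\N,\label{eq:c2}\\
 s_i\in S(a,c_i)\quad(0\le i\le n),\label{eq:c3}\\
 G(s_0-a,\ldots,s_n-a)=a(s_0-a)^dz.\label{eq:c4}
\end{gather}

Assume \eqref{eq:c1}--\eqref{eq:c3}, and put $M=v(a)$ and $h_i=v(c_i)$. These are integers with $M\ge M_0$, $h_0=1$ and $0\le h_i\le M$. By Lemma~\ref{lem:read},
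\[
 y_i:=\frac{M(s_i-a)}a\in h_i+a\OO\qquad(0\le i\le n).
\]
In particular $y_0$ is a unit. Multiplying \eqref{eq:c4} by $(M/a)^d$ turns it into $G(y_0,\ldots,y_n)=ay_0^dz$. Since
\[
 G(y_0,\ldots,y_n)\in F(h_1,\ldots,h_n)+a\OO,
\]
equation \eqref{eq:c4} has a solution $z\in\OO$ exactly when $p^M$ divides the integer $F(h_1,\ldots,h_n)$. By \eqref{eq:M0},
\[
 |F(h_1,\ldots,h_n)|\le CM^d<p^M.
\]
Thus, under \eqref{eq:c1}--\eqref{eq:c3}, equation \eqref{eq:c4} is solvable exactly when $F(h_1,\ldots,h_n)=0$.

It remains to satisfy \eqref{eq:c1}--\eqref{eq:c3} for a given $c\in Z_F$. Take $a=p^M$ with an integer $M\ge\max\{M_0,v(c_1),\ldots,v(c_n)\}$, and choose the $s_i$ by Lemma~\ref{lem:read}. This proves the claim.

The unknowns are counted as follows.
\[
\begin{array}{l|c|c}
 &\text{in }\OO&\text{in }K\\ \hline
 a/p^{M_0},\ a/c_1,\ldots,a/c_n,\ z&n+2&0\\
 \text{the $n+1$ conditions \eqref{eq:c2}}&3(n+1)&6(n+1)\\
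 s_0,\ldots,s_n\text{ and the conditions \eqref{eq:c3}}&3(n+1)&6(n+1)\\ \hline
 \text{total}&7n+8&12n+12
\end{array}
\]
All the equations are combined by \eqref{eq:and}.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:main} for $p>0$ and of Theorem~\ref{thm:re}\textup{(i)}]
A polynomial $F\in\Z[X_1,\ldots,X_9]$ has a zero in $\N^9$ if and only if $Z_F$ is nonempty. By Proposition~\ref{prop:poly}, this is the solvability of a computable equation with $9+7\cdot9+8=80$ unknowns in $\OO$ and $120$ unknowns in $K$. Theorem~\ref{thm:main} follows from Lemma~\ref{lem:N}. By the same lemma, the set in Theorem~\ref{thm:re}(i) is a projection of some $Z_F$.
\end{proof}

\begin{remark}\label{rem:constants}
The unknowns in $K$ occur only in the isogeny tests. So we have also proved that the positive existential theory of $(k,+,\cdot,0,1,\pi,\OO,\sim)$ is undecidable. In particular, no algorithm decides whether a subset of $\overline{\Q}^{\,n}$, given by polynomial equations and $p$-adic inequalities with integer coefficients, contains a point at which prescribed pairs of coordinates define isogenous elliptic curves.
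\end{remark}

\section{A first-order definition of $\Z$}\label{sec:fo}

A universal quantifier over the precision turns the congruences above into equalities. Let $T$ be the set of all $c\in\OO$ such that, for every $e\in\mm\setminus\{0\}$, there are $b\in e\OO$ and $\rho\in c+e\OO$ with
\[
 e\sim b\qquad\text{and}\qquad e(1+\pi e)\sim b(1+\pi e\rho).
\]
The ideal $\mm$ is definable from $\OO$, so $T$ is first-order definable.

\begin{lemma}\label{lem:T}
The set $T$ contains every rational number $r\ge1$ which lies in $\OO$. If $c\in T$ and $e\in\mm\setminus\{0\}$, then $c+e\OO$ contains a rational number.
\end{lemma}

\begin{proof}
For any witnesses $b,\rho$, Proposition~\ref{prop:sound} with $a=e$ and $\delta=\pi e$ gives $\rho\in r(1+e\OO)$, where $v(b)=rv(e)$. Since $\rho\in\OO$, we get $r\in\OO$ and $\rho\in r+e\OO$. This proves the second assertion.

Now let $r\ge1$ be a rational number in $\OO$, and let $e\in\mm\setminus\{0\}$. Proposition~\ref{prop:complete} gives $b$ with $v(b)=rv(e)\ge v(e)$, and $\gamma=\pi e\rho$ with $\rho\in\OO$. By the preceding computation, $\rho\in r+e\OO$. Hence $r\in T$.
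\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fo}]
Suppose first that $p=0$, and let $c\in T$. There is only one rational number $r$ in $c+\mm$. By Lemma~\ref{lem:T}, $c-r\in e\OO$ for every nonzero $e\in\mm$, so $c=r$. Thus $T\subseteq\Q$, and $\Q$ is the set of differences of elements of $T$. Lemma~\ref{lem:Q} now defines $\Z$.

Suppose that $p>0$. Let $T'$ be the set of all $c\in T$ for which there is $c_1\in\OO$ with $v(c_1)\in\N$ and with the following property: for every $a\in p\OO$ with $v(a)\in\N$, there are $s_0\in S(a,p)$ and $s_1\in S(a,c_1)$ such that
\[
 (s_1-a)-c(s_0-a)\in a(s_0-a)\OO.
\]
By Lemma~\ref{lem:int}, $T'$ is first-order definable. Put $h=v(c_1)$ and $M=v(a)$. After multiplication by $M/a$, Lemma~\ref{lem:read} shows that the displayed condition is equivalent to $c\in h+a\OO$. So the required property says exactly that
\begin{equation}\label{eq:allM}
 c-h\in p^M\OO\qquad\text{for all }M\ge1.
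\end{equation}
Every positive integer $c$ lies in $T'$, with $c_1=p^c$.

Conversely, let $c\in T'$ and suppose that $c\ne h$. Put $e=(c-h)^2\in\mm\setminus\{0\}$. By Lemma~\ref{lem:T} there is a rational $r\in c+e\OO$. By \eqref{eq:allM}, the rational number $r-h$ lies in $p^M\OO$ for every $M$, so $r=h$. Then $c-h\in(c-h)^2\OO$, which is impossible for a nonzero element of $\mm$. Hence $T'\subseteq\N$, and $\Z$ is the set of differences of elements of $T'$.
\end{proof}

\end{document}
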